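\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cro}{\operatorname{cr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[The Albertson conjecture up to sixteen colors]{A short proof of the Albertson conjecture\\ up to sixteen colors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bar\'at and T\'oth proved that for $r\le 16$, no graph of chromatic number $r$
has smaller crossing number than $K_r$.
We give a short proof that can be checked by hand.
It needs neither Gallai's theory of critical graphs nor the computer enumeration of small ones.
\end{abstract}

\maketitle

\section{Introduction}

All graphs considered here are finite and simple.
We write $\chi(G)$ for the chromatic number of $G$, and $\cro(G)$ for its
{\em crossing number}, the least number of crossings over all plane drawings of $G$.
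By the Four Color Theorem \cite{ah,rsst}, $\chi(G)=5$ forces $\cro(G)\ge 1=\cro(K_5)$.
In 2007 Albertson proposed the following generalization, see \cite{acf}.

\begin{conj}
Every graph $G$ of chromatic number $r$ satisfies $\cro(G)\ge\cro(K_r)$.
\end{conj}

The inequality is immediate when $G$ contains a subdivision of $K_r$,
but for $r\ge 7$ it need not contain one \cite{cat}.
The case $r=6$ is due to Oporowski and Zhao \cite{oz}, and the cases $7\le r\le 12$
to Albertson, Cranston, and Fox \cite{acf}.
This note is about the next result.

\begin{thm}[Bar\'at and T\'oth \cite{bt}]\label{main}
Let $r\le 16$. Every graph $G$ of chromatic number $r$ satisfies $\cro(G)\ge\cro(K_r)$.
\end{thm}

The proof in \cite{bt} starts from the known cases $r\le 12$.
It shows that $r$-critical graphs on at most $r+4$ vertices contain a subdivision of $K_r$,
using a computer enumeration by Royle and structure theorems of Gallai \cite{gal}.
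For larger graphs, it inserts the edge bounds of Gallai and of Kostochka and Stiebitz \cite{ks}
into a probabilistic crossing inequality.
A program optimizes the probability for each of $31$ pairs of chromatic number and order.

With stronger crossing inequalities, Ackerman \cite{ack} reached $r\le 18$,
Cranston \cite{cra} reached $r\le 24$, and Cao and Mehat \cite{cm} reached $r\le 29$.
A recent preprint of Sadhu \cite{sad} gives a computer-assisted proof for all $r$,
taking the cases $r\le 18$ from \cite{ack}.
All four papers use both Gallai's theorems and the computer-based result
on graphs with at most $r+4$ vertices.

We keep the plan of \cite{acf,bt}, in which many edges force many crossings,
and simplify it in two ways.
First, we replace Gallai's theorems by a short induction in the complement of the graph
(Lemma~\ref{edges}).
Second, for $13\le r\le 16$ we always delete exactly $r-8$ vertices, whatever the order of the graph.
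The resulting estimate already works for $r+3$ vertices, so no enumeration is needed,
and by concavity only two orders have to be checked for each $r$.
Apart from textbook facts, we quote the Four Color Theorem,
the theorem of Kostochka and Stiebitz, and two linear inequalities of
Pach, Radoi\v{c}i\'c, Tardos, and T\'oth \cite{prtt}.
All of these are also used in \cite{bt}.
We do not assume any earlier case of the conjecture beyond $r=5$.

Section 2 bounds the number of edges of a critical graph from below.
Section 3 bounds the number of edges from above in terms of the crossing number.
The two bounds are compared in Section 4.

Throughout, $G$ has $n$ vertices and $m$ edges, and $\overline G$ is its complement.
We use K\"onig's theorem in the following form:
if a bipartite graph has no matching with $p+1$ edges,
then some set of at most $p$ vertices meets all of its edges.

\section{Color-critical graphs}

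We call $G$ {\em $r$-critical} if it has chromatic number $r$
and each of its proper subgraphs is $(r-1)$-colorable.
Every graph of chromatic number at least $r$ has an $r$-critical subgraph.
In this section $G$ is $r$-critical and $n=r+p$. We need two observations.

\begin{itemize}
\item[(a)] The maximum degree of $\overline G$ is at most $p$,
since the minimum degree of $G$ is at least $r-1$.
\item[(b)] There is no matching with $p+1$ edges in $\overline G$.
Otherwise its edges and the unmatched vertices would be the classes of
an $(r-1)$-coloring of $G$.
\end{itemize}

Gallai \cite{gal} showed that $\overline G$ has at most $p^2+1$ edges when $2\le p\le r-2$.
A slightly weaker bound is enough for us, and it has a very short proof.
The step of deleting an independent set and passing to a critical subgraph is not new.
For instance, Sadhu \cite{sad} applies it to independent triples to obtain edge bounds.

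\begin{lemma}\label{edges}
If $G$ is $r$-critical and $n=r+p$, then $\overline G$ has at most $p^2+p/2$ edges.
Equivalently,
$$2m\ge (r-1)n+p(r-1-p).$$
\end{lemma}

\begin{proof}
We use induction on $r$. There is nothing to prove if $G$ is complete, in particular if $r=1$.
Otherwise let $xy$ be an edge of $\overline G$.
Since $x$ and $y$ can share a color, $\chi(G-x-y)\ge r-1$.
Let $G'$ be an $(r-1)$-critical subgraph of $G-x-y$, with $r-1+q$ vertices,
and let $X=V(G)\setminus V(G')$.
Then $x,y\in X$ and $|X|=p-q+1$, so $0\le q\le p-1$.

Suppose that $q=0$. Then $G'$ is complete, so every edge of $\overline G$ meets $X$.
Let $a$ of these edges have one end in $X$, and let $b$ have both ends in $X$.
By (a) we have $a+2b\le p(p+1)$.
The $a$ edges form a bipartite graph.
By (b) and K\"onig's theorem they are covered by at most $p$ vertices, so (a) gives $a\le p^2$.
Adding the two inequalities, we get $a+b\le p^2+p/2$.

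Suppose now that $q\ge 1$.
At most $p|X|-1$ edges of $\overline G$ meet $X$, by (a) and because $xy$ has both ends in $X$.
The other edges of $\overline G$ are non-edges of $G'$.
By induction, the total is at most
$$p(p-q+1)-1+q^2+\frac q2
=p^2+\frac p2-(p-q-1)\Bigl(q-\frac12\Bigr)-\frac12<p^2+\frac p2.\qedhere$$
\end{proof}

The same two observations dispose of the smallest graphs.
The next statement was proved in \cite{acf} by a different argument.

\begin{lemma}\label{small}
If $G$ is $r$-critical and $n\le r+2$, then $G$ contains a subdivision of $K_r$.
\end{lemma}

\begin{proof}
If $\overline G$ is bipartite, then by (b) and K\"onig's theorem
we can delete at most $p$ vertices of $G$ and obtain a complete graph.
So let $C$ be an odd cycle in $\overline G$.
By (a), $p=2$ and $C$ is a component of $\overline G$. By (b), its length is $3$ or $5$.
Put $j=|V(C)|-2$. In $G$, the set $V(C)$ induces three isolated vertices or a $5$-cycle.
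Either way, this graph is $j$-colorable and contains a subdivision of $K_j$.
The other $r-j$ vertices of $G$ therefore need $r-j$ colors, so they form a clique.
They are adjacent to all of $V(C)$, and extend the subdivision of $K_j$ to one of $K_r$.
\end{proof}

For large $p$ we use the following result.

\begin{thm}[Kostochka and Stiebitz \cite{ks}]\label{KS}
Let $r\ge 4$, and let $G\ne K_r$ be an $r$-critical graph with $2m<(r-1)n+2r-6$.
Then $V(G)$ can be partitioned into a single vertex $c$ and non-empty sets $A_1,A_2,B_1,B_2$ such that
\begin{itemize}
\item $A_1\cup A_2$ and $B_1\cup B_2$ are cliques of size $r-1$, and $|A_2|+|B_2|\le r-1$;
\item the remaining edges of $G$ are all the pairs between $c$ and $A_1\cup B_1$,
and all the pairs between $A_2$ and $B_2$.
\end{itemize}
\end{thm}

As noticed in \cite{bt}, these exceptional graphs contain a subdivision of $K_r$.
To see this, assume by symmetry that $|A_2|\le|B_2|$.
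We also have $|A_2|\le r-1-|B_2|=|B_1|$.
Hence $c$ can be joined to all vertices of $A_2$ by paths of length three
through $B_1$ and $B_2$ that share only $c$.
Together with the clique $A_1\cup A_2$ and the edges from $c$ to $A_1$,
these paths form the subdivision. We have proved the following.

\begin{cor}\label{lower}
Let $r\ge 4$, and let $G$ be an $r$-critical graph with no subdivision of $K_r$.
Then $p=n-r\ge 3$ and
$$2m\ge (r-1)n+\max\{p(r-1-p),\ 2r-6\}.$$
\end{cor}

\section{The crossing number}

Every graph with $n\ge 3$ vertices and $m$ edges satisfies
\begin{align}
\cro(G)&\ge m-3(n-2),\label{one}\\
\cro(G)&\ge \tfrac73 m-\tfrac{25}{3}(n-2),\label{two}\\
\cro(G)&\ge 4m-\tfrac{103}{6}(n-2).\label{three}
\end{align}
Here \eqref{one} comes from Euler's formula, while \eqref{two} and \eqref{three} are proved in \cite{prtt}.
For bipartite graphs, Euler's formula gives $\cro(G)\ge m-2(n-2)$.
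In particular, $\cro(K_{4,4})\ge 4$.

In a drawing with $\cro(G)$ crossings, the two edges of any crossing have four distinct ends.
This lets us average \eqref{three} over the induced subgraphs of a fixed order,
a standard device that also appears in \cite[Section 5]{bt} and in \cite{ack,cra}.

\begin{lemma}\label{average}
For every graph $G$ and every integer $k$ with $4\le k\le n$,
$$4m\le \cro(G)\left(\frac{k-5/2}{n-5/2}\right)^{2}
+\frac{103}{6}\cdot\frac{n(n-1)(k-2)}{k(k-1)}.$$
\end{lemma}

\begin{proof}
Fix a drawing with $\cro(G)$ crossings, and sum \eqref{three} over its induced subdrawings on $k$ vertices.
An edge lies in $\binom{n-2}{k-2}$ of them and a crossing in $\binom{n-4}{k-4}$, so
$$\binom{n-4}{k-4}\cro(G)\ge 4m\binom{n-2}{k-2}-\frac{103}{6}(k-2)\binom nk.$$
Divide by $\binom{n-2}{k-2}$. The coefficient of $\cro(G)$ becomes
$$\frac{(k-2)(k-3)}{(n-2)(n-3)}=\frac{(k-5/2)^2-1/4}{(n-5/2)^2-1/4}
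\le\left(\frac{k-5/2}{n-5/2}\right)^{2}.\qedhere$$
\end{proof}

About complete graphs we only need the classical drawings \cite{hh}, which show that
$$\cro(K_r)\le Z(r)=\frac14\left\lfloor\frac r2\right\rfloor\left\lfloor\frac{r-1}2\right\rfloor
\left\lfloor\frac{r-2}2\right\rfloor\left\lfloor\frac{r-3}2\right\rfloor .$$

\section{Proof of Theorem \ref{main}}

1. Let $r\le 6$.
For $r\le 4$ the graph $K_r$ is planar, and the case $r=5$ is the Four Color Theorem.
Since $Z(6)=3$, it remains to $5$-color a graph $G$ with $\cro(G)\le 2$.
As in \cite{alb}, it is enough to find an independent set whose deletion leaves a planar graph.
This is trivial if $\cro(G)\le 1$.
Otherwise take a drawing with two crossings, and let $X_1$ and $X_2$ be their sets of four ends.
Since $G$ contains no $K_{4,4}$, some $x_1\in X_1$ and $x_2\in X_2$ are equal or non-adjacent.
Then $\{x_1,x_2\}$ is the required set.

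\medskip

From now on $r\ge 7$. Passing to a subgraph, we may assume that $G$ is $r$-critical.
We may also assume that it has no subdivision of $K_r$.
So Corollary~\ref{lower} applies, and we show that $\cro(G)>Z(r)$.

\medskip

2. Let $7\le r\le 12$.
Following \cite{acf}, we substitute $m\ge (r-1)n/2+r-3$ into the linear inequalities
and use $n\ge r+3$.

\medskip
\begin{center}
{\small
\begin{tabular}{|c|c|l|c|}
\hline
$r$ & inequality & lower bound on $\cro(G)$ & $Z(r)$\\
\hline
7 & \eqref{one} & $10$ & 9\\
8 & \eqref{one}, \eqref{two} & $\max\{n/2+11,\ 85/3-n/6\}\ge 24$ & 18\\
9 & \eqref{two} & $n+92/3>42$ & 36\\
10 & \eqref{three} & $5n/6+187/3>73$ & 60\\
11 & \eqref{three} & $17n/6+199/3\ge 106$ & 100\\
12 & \eqref{three} & $29n/6+211/3>152$ \ if $n\ge 17$ & 150\\
\hline
\end{tabular}
}
\end{center}
\medskip

If $r=12$ and $n\in\{15,16\}$, then $p(r-1-p)\ge 24$.
Thus $m\ge 11n/2+12$, and \eqref{three} gives $\cro(G)\ge 29n/6+247/3>154$.

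\medskip

3. Let $13\le r\le 16$, and suppose that $\cro(G)\le Z(r)$.
By Corollary~\ref{lower} we have $4m\ge L(n)$, where
$$L(n)=2(r-1)n+
\begin{cases}
2(n-r)(2r-1-n) & \text{if } r+3\le n\le 2r-3,\\
4(r-3) & \text{if } n\ge 2r-3.
\end{cases}$$
The two formulas agree at $n=2r-3$.
Put $t=r-8$ and apply Lemma~\ref{average} with $k=n-t\ge 11$. This gives
$$4m\le U(n)=Z(r)f(n)+\frac{103}{6}g(n),$$
where
$$f(n)=\Bigl(1-\frac{t}{n-5/2}\Bigr)^2,\qquad g(n)=\frac{n(n-1)(k-2)}{k(k-1)}.$$
We obtain a contradiction by showing that $L(n)>U(n)$ for all real $n\ge r+3$.
The table confirms this at $n=r+3$ and at $n=2r-3$.

\medskip
\begin{center}
{\small
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$r$ & $Z(r)$ & $L(r+3)$ & $\lceil U(r+3)\rceil$ & $L(2r-3)$ & $\lceil U(2r-3)\rceil$\\
\hline
13 & 225 & 438 & 427 & 592 & 583\\
14 & 315 & 502 & 491 & 694 & 682\\
15 & 441 & 570 & 563 & 804 & 796\\
16 & 588 & 642 & 637 & 922 & 918\\
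\hline
\end{tabular}
}
\end{center}
\medskip

It now suffices to show that $L-U$ is concave between these two points
and increasing after the second.
With $y=n-5/2>13$ and $u=t/y$, we have
$$f'=\frac{2u(1-u)}{y}\le\frac1{2y},\qquad
f''=-\frac{2u(2-3u)}{y^2}\ge-\frac{2}{3y^2}.$$
Substituting $n=k+t$ in $g$ gives
$$g=k+2t-2+\frac{A}{k}-\frac{B}{k-1},\qquad\text{where } A=2t(t-1),\quad B=t(t+1).$$
Since $t\ge 5$ and $k\ge 11$, we have $A/B\ge 4/3>(k/(k-1))^3$.
Therefore $g'\le 1$ and $g''\ge 0$.

For $r+3<n<2r-3$, it follows that
$$U''\ge-\frac{2\cdot 588}{3\cdot 13^2}>-4=L''.$$
For $n>2r-3$ we have $2y>4r-11$.
For each of the four values of $r$, the ratio $Z(r)/(4r-11)$ is less than $2r-20$. Hence
$$U'\le\frac{Z(r)}{4r-11}+\frac{103}{6}<2r-2=L'.$$
The proof of Theorem~\ref{main} is complete. \hfill$\Box$

\section*{Remarks}

1. The exact value of $\cro(K_r)$ plays no role.
The proof shows that for $7\le r\le 16$, a graph of chromatic number $r$
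either contains a subdivision of $K_r$ or has crossing number greater than $Z(r)$.

\smallskip

2. The two terms of the maximum in Corollary~\ref{lower} are equal at $p=r-3$.
Beyond this point Theorem~\ref{KS} takes over,
which is why the loss in Lemma~\ref{edges} against Gallai's bound does no harm.

\smallskip

3. As it stands, the argument does not reach $r=17$.
There $L(31)=1048$, whereas $U(31)>1058$.

\begin{thebibliography}{99}

\bibitem{ack} E. Ackerman, On topological graphs with at most four crossings per edge,
{\em Comput. Geom.} {\bf 85} (2019), 101574. See Section 3.1 of arXiv:1509.01932.

\bibitem{alb} M. O. Albertson, Chromatic number, independence ratio, and crossing number,
{\em Ars Math. Contemp.} {\bf 1} (2008), 1--6.

\bibitem{acf} M. O. Albertson, D. W. Cranston, and J. Fox, Crossings, colorings, and cliques,
{\em Electron. J. Combin.} {\bf 16} (2009), R45.

\bibitem{ah} K. Appel and W. Haken, Every planar map is four colorable. Part I: Discharging,
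{\em Illinois J. Math.} {\bf 21} (1977), 429--490.

\bibitem{bt} J. Bar\'at and G. T\'oth, Towards the Albertson conjecture,
{\em Electron. J. Combin.} {\bf 17} (2010), R73. arXiv:0909.0413.

\bibitem{cm} S. Cao and S. S. Mehat, Albertson's conjecture for chromatic numbers at most 29,
arXiv:2609.04771 (2026).

\bibitem{cat} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples,
{\em J. Combin. Theory Ser. B} {\bf 26} (1979), 268--274.

\bibitem{cra} D. W. Cranston, Progress on Albertson's conjecture, arXiv:2512.08020 (2025).

\bibitem{gal} T. Gallai, Kritische Graphen II,
{\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 8} (1963), 373--395.

\bibitem{hh} F. Harary and A. Hill, On the number of crossings in a complete graph,
{\em Proc. Edinburgh Math. Soc.} {\bf 13} (1963), 333--338.

\bibitem{ks} A. V. Kostochka and M. Stiebitz, Excess in colour-critical graphs, in:
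{\em Graph Theory and Combinatorial Biology (Balatonlelle, 1996)},
Bolyai Soc. Math. Stud. {\bf 7}, Budapest, 1999, 87--99.

\bibitem{oz} B. Oporowski and D. Zhao, Coloring graphs with crossings,
{\em Discrete Math.} {\bf 309} (2009), 2948--2951.

\bibitem{prtt} J. Pach, R. Radoi\v{c}i\'c, G. Tardos, and G. T\'oth,
Improving the crossing lemma by finding more crossings in sparse graphs,
{\em Discrete Comput. Geom.} {\bf 36} (2006), 527--552.

\bibitem{rsst} N. Robertson, D. P. Sanders, P. D. Seymour, and R. Thomas, The four-colour theorem,
{\em J. Combin. Theory Ser. B} {\bf 70} (1997), 2--44.

\bibitem{sad} A. Sadhu, A proof of Albertson's conjecture, arXiv:2609.01682 (2026).

\end{thebibliography}

\end{document}
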